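\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HH}{HH}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
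\newcommand{\PP}{\mathbb{P}}
\newcommand{\SCH}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\title[Minimal non-commutative desingularizations]
{Minimal non-commutative desingularizations of symmetric determinantal and pfaffian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the least number of vertices in the quiver of a non-commutative desingularization of a generic determinantal, symmetric determinantal or pfaffian variety, for all sizes and ranks and in every characteristic. In the last two cases the minimum is attained by keeping about half of the columns in the construction of Weyman and Zhao. For every pfaffian variety we prove that the derived category of this algebra has no semiorthogonal decomposition, also when the algebra is not crepant. For symmetric matrices we prove the same for decompositions compatible with the canonical module.
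\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $R$ be a finitely generated domain over an algebraically closed field $k$. In the terminology of Weyman and Zhao \cite{WZ}, a \textit{non-commutative weak desingularization} of $\Spec R$ is a module-finite $R$-algebra $A$ of finite global dimension which becomes a matrix algebra over the fraction field. It is a \textit{non-commutative desingularization} if $A=\End_R(M)$ with $M$ reflexive, and it is \textit{crepant} if in addition $A$ is maximal Cohen-Macaulay. We write $\nu_\fp(A)$ for the number of simple modules of the localization $A_\fp$. This is the number of vertices of the quiver of $A$ at $\fp$.

A desingularization can always be enlarged, so one wants to know how small it can be. Bondal and Orlov \cite{BO} and Kuznetsov \cite{K1} asked for minimal desingularizations on the level of derived categories; in general these need not exist \cite{Min}. For crepant algebras, $\nu_\fp$ has been compared with the stringy Euler number \cite{DD}. In this paper we minimize $\nu_\fp$ over all weak desingularizations of the varieties studied in \cite{WZ}.

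Let $E$ be a vector space of dimension $n$, and let $Y=\Spec R$ be the variety of symmetric, or of alternating, bilinear forms on $E$ of rank at most $r$. Here $0<r<n$, and $r$ is even in the alternating case. Let $\cQ$ be the tautological bundle on the Grassmannian $\Grass$ of $r$-dimensional quotients of $E$. The total space $Z$ of the bundle of forms on $\cQ$ is a resolution of $Y$. Put
$$T^c=(\wedge^0\cQ\oplus\wedge^1\cQ\oplus\cdots\oplus\wedge^r\cQ)^{\otimes c}.$$
Up to multiplicities, $T^{n-r}$ is the tilting bundle on $\Grass$ of Buchweitz, Leuschke and Van den Bergh \cite{BLV3}. The main theorem of \cite{WZ} says that it remains tilting on $Z$. Thus $\Lambda=\End_Z(T^{n-r})$ is a weak desingularization, with $\binom nr$ vertices at the origin. It is reflexive only for symmetric forms with $r=n-1$, and then it is crepant.

In characteristic zero, \v Spenko and Van den Bergh \cite{SV1} constructed smaller desingularizations from modules of covariants, crepant when $n-r$ is odd. In \cite{SV2} they embedded the derived categories of these algebras in $D^b(Z)$. In \cite{SV3} they raised the problem of finding semiorthogonal decompositions that cannot be refined, and solved it for the quotient stacks of pfaffians of odd size, using crepancy. We prove that their algebras, and the analogues in positive characteristic, are optimal whether or not they are crepant.

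The lower bound comes from a general criterion.

\begin{thm}[Theorem~\ref{thm:criterion}]\label{thm:A}
Let $\Gamma$ be a weak desingularization of $\Spec R$, and let $m$ be zero or a prime number. Assume that at every non-zero prime of $R$ the simple $\Gamma$-modules are absolutely simple and their Euler pairings lie in $m\Z$. Then $\nu_\fp(A)\geq\nu_\fp(\Gamma)$ for every weak desingularization $A$ and every prime $\fp$.
\end{thm}

We return to $Y$, and define three integers as follows.
$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|c|c|c}
 & s&\mu(n,r)&\delta\\ \hline
\text{symmetric}&\lfloor\frac{n-r}2\rfloor+1&\binom{s+\lfloor r/2\rfloor}{s}+\binom{s+\lfloor (r-1)/2\rfloor}{s}&n-r+1\\
\text{alternating}&\lfloor\frac{n-r}2\rfloor&\binom{\lfloor n/2\rfloor}{r/2}&n-r
\end{array}
$$
Let $Y^\circ\subset Y$ be the locus of rank $r$, which is also open in $Z$, and put
$$\Gamma=\Gamma_{n,r}=\End_R\big(H^0(Y^\circ,T^s)\big).$$
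This is a corner of the reflexive envelope of $\Lambda$. In characteristic zero it is Morita equivalent to the algebra of \cite{SV2}. Let $\omega$ be the canonical module of $R$.

\begin{thm}[Theorems~\ref{thm:desing}, \ref{thm:min}, \ref{thm:discrepancy} and \ref{thm:indec}]\label{thm:B}
In every characteristic the following hold.
\begin{enumerate}
\item The algebra $\Gamma$ is a non-commutative desingularization of $Y$, and $D^b(\Gamma)$ is a semiorthogonal component of $D^b(Z)$.
\item Every non-commutative weak desingularization of $Y$ has at least $\mu(n,r)$ simple modules at the origin, and at least $\mu(n-i,r-i)$ at a point of rank $i$. The algebra $\Gamma$ attains all these bounds.
\item If $n-r$ is odd or $r=1$, then $\Gamma$ is crepant. Otherwise $\Ext^i_R(\Gamma,\omega)\neq0$ exactly for $i=0$ and $i=\delta$.
\item If the forms are alternating or $n-r$ is odd, then $D^b(\Gamma)$ has no non-trivial semiorthogonal decomposition. In the remaining cases it has none which is stable under $-\otimes_\Gamma\Hom_R(\Gamma,\omega)$, and every component supported on a proper closed subset of $Y$ has zero Grothendieck group.
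\end{enumerate}
\end{thm}

For example, when $n=10$ and $r=4$ the algebra $\Lambda$ has $210$ vertices, while the minimum is $20$ for symmetric forms and $10$ for alternating forms. The competitors in (2) need not be graded, equivariant, reflexive or torsion free. For generic matrices we show that the algebra of \cite{BLV2} is already minimal (Proposition~\ref{prop:generic}).

Part (2), and part (4) for $n-r$ even, are the main results; to our knowledge they are new in characteristic zero as well. Part (1) and the crepancy in (3) are due in characteristic zero to \cite{SV1,SV2}, and for $r=1$ to \cite{WZ}. Part (4) is complete when $Y$ is Gorenstein. For symmetric forms with $n-r$ even, we have not excluded a component with zero Grothendieck group which is moved by the canonical module.

Theorem~\ref{thm:A} is modeled on the use of intersection forms in the decomposition theorem \cite{dCM} and, modulo a prime, in the theory of parity sheaves \cite{JMW}. Grothendieck groups were used to constrain non-commutative resolutions in \cite{DITV}. Section~\ref{sec:construction} adapts the methods of \cite{SV1,SV2,SV3}. It uses only representations of $\GL_r$, and so it also covers symmetric forms in characteristic $2$. For $n-r$ odd, part (4) is the usual argument for Calabi-Yau categories \cite{Br}. In the other cases we compute how far the Serre functor is from the canonical twist, and then use canonical sections in the spirit of Kawatani and Okawa \cite{KO}.

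\subsection*{Conventions}
In the symmetric case $\F V=\Sym^2V$ and $\epsilon=1$; in the alternating case $\F V=\wedge^2V$ and $\epsilon=-1$. Thus the forms on $V$ are the points of $(\F V)^*$, and $s=\lfloor(n-r+1+\epsilon)/2\rfloor$. In inductive statements we allow $r=0$, with $\Gamma=k$ and $\mu=1$. The ring $R$ is normal and Cohen-Macaulay \cite{Ku,KL}, and $Y\setminus Y^\circ$ has codimension at least two.

Modules are right modules unless stated otherwise, and $D^b$ refers to finitely generated modules or coherent sheaves. Functors between derived categories are derived, and $\bH(\cX,-)$ denotes the complex of derived global sections. A \textit{component} is a term of a semiorthogonal decomposition. We write $B_{r,c}$ for the set of partitions with at most $r$ rows and $c$ columns, $\SCH_\lambda$ for the Schur functor, and $\wedge^{\alpha'}V$ for the tensor product of the exterior powers given by the columns of $\alpha$.

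\section{A criterion for minimality}\label{sec:criterion}
In this section $R$ is any finitely generated $k$-domain, $d=\dim R$, and $\Gamma$ is any weak desingularization of $\Spec R$. For a prime $\fp$ with residue field $\kappa$, a simple right $\Gamma_\fp$-module $L$ and a simple left $\Gamma_\fp$-module $L'$, put
$$\chi(L,L')=\sum_i(-1)^i\dim_\kappa\Tor_i^{\Gamma_\fp}(L,L').$$

\begin{definition}
Let $m$ be zero or a prime number. We call $\Gamma$ \textit{$m$-small} if, for every prime $\fp\neq0$, the simple $\Gamma_\fp$-modules have endomorphism ring $\kappa$ and all the numbers $\chi(L,L')$ lie in $m\Z$.
\end{definition}

Let $\cE$ be the Grothendieck group of finitely generated $\Gamma$-bimodules on which the two actions of $R$ agree. Since $\Gamma$ has finite global dimension, the derived tensor product makes $\cE$ a ring with unit $[\Gamma]$:
$$[X]\cdot[X']=\sum_j(-1)^j[\Tor_j^\Gamma(X,X')].$$
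The bimodules with support of dimension at most $i$ span a two-sided ideal $\cE_i$.

\begin{lemma}\label{lem:nilpotent}
If $\Gamma$ is $m$-small, the image of $\cE_{d-1}$ in $\cE/m\cE$ is nilpotent.
\end{lemma}
\begin{proof}
Let $0\le i<d$. Modulo $\cE_{i-1}$, the class of a bimodule with support of dimension at most $i$ depends only on the composition factors of its localizations at the primes of dimension $i$. So $\cE_i/\cE_{i-1}$ is spanned by bimodules $X$ with support $V(\fp)$ such that $X_\fp$ is simple. By hypothesis such an $X_\fp$ is the tensor product over $\kappa$ of a simple left module and a simple right module.

Take two such bimodules $X_1,X_2$. If their supports differ, their product lies in $\cE_{i-1}$. Otherwise write $(X_a)_\fp=L'_a\otimes_\kappa L_a$. Then $\Tor_j^\Gamma(X_1,X_2)_\fp$ is a direct sum of $\dim_\kappa\Tor_j(L_1,L_2')$ copies of $L_1'\otimes_\kappa L_2$. So modulo $\cE_{i-1}$ the product is divisible by $\chi(L_1,L_2')$. Hence $\cE_i^2\subset m\cE+\cE_{i-1}$, and the lemma follows since $\cE_{-1}=0$.
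\end{proof}

We compare $\Gamma$ with commutative and non-commutative desingularizations at the same time. Let $\tilde Y\to\Spec R$ be a proper birational morphism of varieties. Let $\sA$ be a coherent sheaf of algebras on $\tilde Y$, locally of finite global dimension, whose generic stalk is a matrix algebra. Denote by $G_\fp(\sA)$ the Grothendieck group of coherent $\sA$-modules on $\tilde Y\times_R\Spec R_\fp$ supported on the closed fiber. For a weak desingularization $A$ of $\Spec R$, the group $G_\fp(A)$ is free of rank $\nu_\fp(A)$.

\begin{theorem}\label{thm:criterion}
Assume $\Gamma$ is $m$-small. For every $(\tilde Y,\sA)$ and every prime $\fp$, the group $G_\fp(\Gamma)/m$ is a direct summand of $G_\fp(\sA)/m$. In particular, $\nu_\fp(A)\geq\nu_\fp(\Gamma)$ for every weak desingularization $A$.
\end{theorem}
\begin{proof}
Over the fraction field of $R$ the two algebras are Morita equivalent. Take two mutually inverse Morita bimodules, and in each the subsheaf of bimodules generated by a basis. This gives a coherent $\Gamma$-$\sA$-bimodule $X$ and a coherent $\sA$-$\Gamma$-bimodule $X'$ on $\tilde Y$. By finiteness of the global dimensions and by properness, the functors $-\otimes_\Gamma X$ and $\bH(\tilde Y,-\otimes_\sA X')$ induce maps
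$$G_\fp(\Gamma)\to G_\fp(\sA)\to G_\fp(\Gamma).$$
By the projection formula, the composition is the action of the class $\phi\in\cE$ of the bounded complex $\bH(\tilde Y,X\otimes_\sA X')$. This complex is generically isomorphic to $\Gamma$, so $\phi\in1+\cE_{d-1}$. By Lemma~\ref{lem:nilpotent}, $\phi$ is invertible in $\cE/m\cE$.
\end{proof}

\section{Non-commutative desingularizations from a smaller box}\label{sec:construction}
In this section we prove that $\Gamma_{n,r}$ has finite global dimension. We pass from $\Lambda$ to its reflexive envelope, and then delete columns one at a time. The functors used here are needed again in Section~\ref{sec:discrepancy}.

\subsection{Stacks of bilinear forms}
Let $V$ have dimension $r$, let $S=\Sym(\F V)$, and let $\Delta\in S$ be the determinant or the pfaffian. Put
$$\cB_r=[(\F V)^*/\GL(V)],\qquad \cX_r=\cX_r(E)=[\Hom(E,V)\times(\F V)^*/\GL(V)],$$
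and let $\cB_r^\circ$ and $\cX_r^\circ$ be the open substacks where $\Delta\neq0$. Pulling the form back to $E$ maps $\cX_r$ to $Y$. The locus where $E\to V$ is surjective is $Z$, with $V|_Z=\cQ$. Its complement has codimension $n-r+1\geq2$, and $Z\cap\cX_r^\circ=Y^\circ$. We use the same letter for a representation of $\GL(V)$ and the associated bundles, and for a complex on $\cB_r$ and its pull-back to $\cX_r$. In particular $T^c=(\wedge^\bullet V)^{\otimes c}$ is defined on all these stacks. It is a sum of copies of the $\wedge^{\alpha'}V$ with $\alpha\in B_{r,c}$.

We use the following facts on good filtrations, that is, filtrations with sections $\SCH_\lambda V$; see \cite[II.4 and II.A]{J}. Representations with a good filtration have no higher cohomology, are closed under tensor products and cokernels of injections, and include the symmetric and exterior powers of $V$ and $V^*$. If $N$ has a good filtration, then so does its largest polynomial subrepresentation, and the sections of the quotient have $\lambda_r<0$. Moreover
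\begin{equation}\label{eq:poly}
\RHom_{\GL(V)}(P,\SCH_\lambda V)=0\quad\text{if $P$ is polynomial and }\lambda_r<0.
\end{equation}
By \cite{Bof}, $S$ has a multiplicity-free good filtration, indexed by the partitions with even rows if $\epsilon=1$ and with even columns if $\epsilon=-1$. Hence $S[\Delta^{-1}]$ also has a multiplicity-free good filtration, and the sections of $S[\Delta^{-1}]/S$ have $\lambda_r\leq-2$ and $\lambda_r\leq-1$ respectively.

\begin{lemma}\label{lem:good}
Let $P$ be a finite dimensional representation of $\GL(V)$.
\begin{enumerate}
\item If $P$ has a good filtration, it has no higher cohomology on $\cB_r^\circ$, $\cX_r$ or $\cX_r^\circ$. The dimension of $H^0(\cB_r^\circ,P)$ is finite and depends only on the character of $P$. The $R$-module $H^0(\cX_r^\circ,P)=H^0(Y^\circ,P)$ is reflexive.
\item If all entries of all weights of $P$ are at least $r-n$, then $\bH(\cX_r,P)=\bH(Z,P)$.
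\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the facts above and the codimension estimates. In (2) we may assume that $P$ is a Schur module. Then $P\otimes S$ has a good filtration whose sections have $\lambda_r\geq r-n$, and such $\SCH_\lambda\cQ$ have no higher cohomology on $\Grass$ \cite[Proposition 1.4]{BLV3}. So both sides lie in degree zero, where they agree by the codimension estimate.
\end{proof}

Let $\cW_r^c\subset D^b(\cX_r)$ and $\cC_r^c\subset D^b(\cX_r^\circ)$ be the thick subcategories generated by $T^c$. Since $T^{n-r}$ generates $D^b(Z)$ \cite{WZ}, Lemma~\ref{lem:good} shows that $\cW_r^{n-r}\cong D^b(Z)$. It also shows that $\cC_r^s$ is the category of perfect complexes over $\Gamma$.

For the rest of this subsection $E$ may have any dimension. Let $\pi:\cI\to\cX_r^\circ$ be the stack of isotropic lines $\ell\subset V$ orthogonal to the image of $E$. In the bundle $\PP(V)$ of lines, $\cI$ is the zero locus of a section of $E^*\otimes\ell^{-1}$, together with a section of $\ell^{-2}$ if $\epsilon=1$. These equations form a regular sequence. Indeed, for fixed $\ell$, isotropy is a non-zero linear condition on a symmetric form, and orthogonality then defines a subbundle of $\Hom(E,V)$. The stack $\cI$ is empty if $r\leq1$. For $r\geq2$ there are maps
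$$\cX_{r-2}^\circ\times B\Gm\xrightarrow{\ \iota\ }\cI\xrightarrow{\ \rho\ }\cX_{r-2}^\circ,$$
where $\iota$ adds the hyperbolic plane $\ell\oplus\ell^{-1}$ and $\rho$ passes to $\ell^\perp/\ell$.

The \textit{hyperbolic weights} of a complex on $\cI$ or $\cX_r^\circ$ are the $\Gm$-weights of its pull-back along $\iota$ or $\pi\iota$, normalized so that $\ell$ has weight $1$. For $F$ on $\cX_r^\circ$, let $\res_cF\in D^b(\cX_{r-2}^\circ)$ be the part of weight $-c$. An isometry of the hyperbolic plane exchanges $\ell$ and $\ell^{-1}$, so the parts of weights $c$ and $-c$ are isomorphic. In particular $\res_c(F^*)\cong(\res_cF)^*$. The hyperbolic weights of $T^c$ lie in $[-c,c]$, and $\res_cT^c$ is the bundle $T^c$ on $\cX^\circ_{r-2}$.

The next lemma is a standard weight argument \cite{T,HL}.

\begin{lemma}\label{lem:weight}
If the hyperbolic weights of $F\in D^b(\cI)$ are at most $0$, then $\bH(\cI,F)$ is the cohomology on $\cX_{r-2}^\circ$ of the weight zero part of $\iota^*F$.
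\end{lemma}
\begin{proof}
Fix a line $\ell$ inside a hyperplane $H\subset V$. Let $P$ be the stabilizer of this flag, and let $\lambda$ be a cocharacter of $P$ with weights $1,0,-1$ on $\ell$, $H/\ell$, $V/H$. Then $\cI=[X/P]$, where $X$ is the affine variety of pairs consisting of a map $E\to H$ and a non-degenerate form with $\ell\perp H$. The map $\iota$ is the inclusion of $[X^\lambda/P^\lambda]$.

The weights of $\lambda$ on $k[X]$ are at most $0$. By the graded Nakayama lemma, $\bH(X,F)$ has weights at most $0$, and has the same weight zero part as $\iota^*F$. Let $U$ be the unipotent radical of $P$. The weights on $k[U]/k$ are negative, so the cobar complex shows that taking $U$-cohomology does not change the weight zero part. Only this part contributes to the cohomology of $P^\lambda$, in which $\lambda$ is central.
\end{proof}

\subsection{Extension across the degenerate forms}
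Let $\cT_r^c\subset D^b(\cB_r^\circ)$ consist of the complexes with hyperbolic weights in $[-c,c]$. For $r\leq1$ this is no condition. The extension below is the one used in \cite{SV2} in characteristic zero.

\begin{prop}\label{prop:extend}
Let $c\geq\max(\epsilon,0)$ and $N\in\cT_r^c$. Then $N$ extends to a complex $\bar N$ on $\cB_r$ such that
\begin{enumerate}
\item $\RHom_{\cX_r}(P,\bar N)=\RHom_{\cX_r^\circ}(P,N)$ for every finite dimensional polynomial representation $P$;
\item $\bar N$ is obtained from the bundles $\wedge^{\alpha'}V$, $\alpha\in B_{r,c}$, by finitely many shifts and cones.
\end{enumerate}
In particular the pull-back of $N$ lies in $\cC_r^c$. Moreover, $\cC_r^c$ is equivalent to a component of $\cW_r^c$.
\end{prop}
\begin{proof}
Let $W$ be a second vector space of dimension $r$, and put $\bar N=\bH(\cX_r^\circ(W),N)$. This is a complex of $\GL(W)$-equivariant $\Sym(\F W)$-modules, which we regard as a quasi-coherent complex on $\cB_r$. Restriction to the locus where $W\to V$ is invertible gives a map $\bar N\to N$.

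Suppose first that $N=P'\otimes S[\Delta^{-1}]$, where $P'$ has a good filtration. Then $\bar N=(N\otimes k[\Hom(W,V)])^{\GL(V)}$ is the largest polynomial subrepresentation of $N$. So $\bar N$ is polynomial and finite dimensional in each degree, and $\bar N[\Delta^{-1}]=N$. By \eqref{eq:poly}, $\RHom_{\GL(V)}(P,\bar N)=\RHom_{\GL(V)}(P,N)$ for polynomial $P$. Such $N$ generate $D^b(\cB_r^\circ)$, so these properties hold for every $N$, the first two being understood for the total cohomology. Replacing $P$ by $P\otimes\Sym^i(E\otimes V^*)^*$ and summing over $i$ gives (1).

For (2) we bound the weights of the fiber of $\bar N$ at the origin. Write $W=W_0\oplus W_1$ with $\dim W_0=1$. Tensor $\bar N$ with the Koszul complex on the variables in $\F W$ which involve $W_0$. Their $W_0$-weights add up to $r+\epsilon$. So the part of $W_0$-weight $e$ is $\bH(\cX_r^\circ(W_1),N\otimes K_e)$, where the terms of the complex $K_e$ are sums of bundles $\Sym^{e-i}V^*$ with $0\leq i\leq r+\epsilon$.

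Let $e>c$. Then $e-i>-r$, so $\Sym^{e-i}V^*$ is the derived direct image of $\ell^{i-e}$ from $\PP(V)$. Thus $K_e$ is the direct image of the Koszul resolution of $\ell^{-e}|_\cI$, where $\cI$ is formed with $W_1$ in place of $E$. The part of weight $e$ is therefore $\bH(\cI,\pi^*N\otimes\ell^{-e})$, and this vanishes by Lemma~\ref{lem:weight}. By symmetry, all weights of the derived fiber $\bar N\otimes_Sk$ lie in $[0,c]^r$.

Let $\bar N_w$ be the part of $\bar N$ of lowest degree. It equals the part of degree $w$ of the fiber, and the cone of $\bar N_w\otimes S\to\bar N$ has the same fiber with this degree removed. The fiber lives in degrees at most $rc$, so after finitely many steps we reach zero. Finally, the simple representation with highest weight $\alpha\in B_{r,c}$ occurs once in $\wedge^{\alpha'}V$, and the other composition factors have smaller highest weights in $B_{r,c}$. Induction on $\alpha$ gives (2).

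Apply this to $N=T^c$. By (1) and (2), restriction is an equivalence from the thick subcategory generated by $\bar N$ to $\cC_r^c$. The identity of $N$ extends to a map $T^c\to\bar N$. Its cone vanishes on $\cX_r^\circ$, so it is left orthogonal to $\bar N$ by (1). This proves the last assertion.
\end{proof}

In particular, for $c\geq\max(\epsilon,0)$ the category $\cC_r^c$ is stable under duals and under tensoring with $\det V$. It does not depend on such $c$ when $r\leq1$.

\subsection{Deleting a column}
Let $r\geq2$, and put $J_cG=\pi_*(\ell^{-c}\otimes\rho^*G)$ for $G\in D^b(\cX_{r-2}^\circ)$. Lemma~\ref{lem:weight} gives
\begin{equation}\label{eq:adj}
\RHom(F,J_cG)=\RHom(\res_cF,G)\qquad\text{for }F\in\cC_r^c.
\end{equation}

\begin{prop}\label{prop:column}
\begin{enumerate}
\item If $2c\geq n-r+1+\epsilon$, then $J_c$ maps $\cC_{r-2}^c$ to $\cC_r^c$.
\item If the inequality is strict, that is, if $c>s$, then for $F\in\cC_r^c$ the cone of the unit $F\to J_c\res_cF$ lies in $\cC_r^{c-1}$. In particular, $\cC_r^{c-1}$ is a component of $\cC_r^c$.
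\end{enumerate}
\end{prop}
\begin{proof}
It suffices to treat the generators $F=T^c$ and $N=\res_cT^c$. Write $J^0_e$ for the functor $J_e$ formed with $E=0$. The Koszul complex for the section of $E^*\otimes\ell^{-1}$ gives a map $J_c^0N\to J_cN$ whose cone is built from the complexes $\wedge^iE\otimes J^0_{c-i}N$ with $1\leq i\leq n$.

We estimate the hyperbolic weights of $J_e^0N$ at a point $V=\ell_+\oplus V_0\oplus\ell_-$, where the summands have weights $1,0,-1$. By base change, the fiber of $J_e^0N$ is the cohomology of a $\Gm$-equivariant perfect complex $C$ on $\PP(V)$, supported on the isotropic lines. The fiber of $C$ at such a line is that of $\ell^{-e}\otimes\rho^*N$, tensored with $\sO\oplus\ell^2[1]$ if $\epsilon=1$. At $\ell_+$, along $\PP(V_0)$ and at $\ell_-$, its weights are therefore at least $-e$, $-c$ and $e-1-\epsilon$ respectively.

Stratify $\PP(V)$ by the affine chart around $\ell_+$, the set $\PP(V_0\oplus\ell_-)\setminus\{\ell_-\}$, and the point $\ell_-$. Each stratum is a vector bundle over its fixed locus, with fiber coordinates of positive weight. The normal bundles have positive weights, and their determinants have weights $0$, $1$ and $r$. Local cohomology along a stratum is filtered by the restriction of $C$ tensored with this determinant and with divided powers of the normal bundle. So the three strata contribute weights at least
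$$-e,\qquad 1-c,\qquad e+r-1-\epsilon.$$
The part of weight $-e$ in the first contribution is the fiber of $N$ at $V_0$.

Let $c-n\leq e\leq c$. Under the hypothesis of (1), all three bounds are at least $-c$. Hyperbolic weights are symmetric, so $J_e^0N\in\cT_r^c$, and (1) follows from Proposition~\ref{prop:extend}.

Under the hypothesis of (2) the bounds are at least $1-c$, except for the first one when $e=c$. Hence $J_e^0N\in\cT_r^{c-1}$ for $e<c$, and the counit $\res_cJ_c^0N\to N$, which is restriction to $\ell_+$, is an isomorphism. So $\res_c$ kills the cone of the unit $T^c\to J_c^0N$, and this cone lies in $\cT_r^{c-1}$. The unit for $J_c$ is the composition $T^c\to J_c^0N\to J_cN$, so its cone lies in $\cC_r^{c-1}$ by Proposition~\ref{prop:extend}. By \eqref{eq:adj}, $\cC_r^{c-1}$ is left orthogonal to the image of $J_c$, which gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:desing}
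The algebra $\Gamma$ is a non-commutative desingularization of $Y$, and $D^b(\Gamma)\cong\cC_r^s$ is a component of $D^b(Z)$.
\end{theorem}
\begin{proof}
We have $\max(\epsilon,0)\leq s\leq n-r$. By Propositions~\ref{prop:extend} and \ref{prop:column}, $\cC_r^s$ is equivalent to a component of $\cW_r^{n-r}\cong D^b(Z)$. A component of a smooth dg category is smooth \cite[Theorem 3.24]{LS}. So $\Gamma$ has finite projective dimension as a bimodule, and hence finite global dimension.
\end{proof}

\section{Counting the simple modules}\label{sec:count}
In this section we verify the hypothesis of Theorem~\ref{thm:criterion}. We put $m=2$ in the symmetric case and $m=0$ in the alternating case.

\subsection{The Euler form at the origin}
\begin{prop}\label{prop:origin}
Let $0<r<n$. The algebra $\Gamma$ has $\mu(n,r)$ simple modules at the origin, and their Euler pairings lie in $m\Z$.
\end{prop}
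\begin{proof}
We first reduce to characteristic zero. The degree in $\Hom(E,V)$ gives a non-negative grading on $\Gamma$. The simple modules at the origin are those of the finite dimensional algebra $\Gamma_0=\End_{\cB_r^\circ}(T^s)$, which has finite global dimension because $\Gamma$ does. The Hilbert series of the Hom spaces between projective $\Gamma$-modules define a bilinear form $C(t)$ on the lattice $K_0(\Gamma_0)$, and $C(0)$ is unimodular. In the basis of indecomposable projectives, $C(t)^{-1}$ is the matrix of graded Euler characteristics of the minimal resolutions of the simple modules. Its value at $t=1$ is the matrix of $\chi$.

By Proposition~\ref{prop:extend}(2), the classes $[\wedge^{\alpha'}V]$ span $K_0(\Gamma_0)$. So this lattice is the quotient of $\Z^{B_{r,s}}$ by the radical of $C(0)$. By Lemma~\ref{lem:good}(1), the form $C(t)$ on $\Z^{B_{r,s}}$ does not depend on $k$. Hence neither assertion depends on $k$, and we take $k=\mathbb C$.

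Now $\cB_r^\circ=BG_r$, where $G_r=\mathrm O_r$ or $\mathrm{Sp}_r$. By Proposition~\ref{prop:extend}, the summands of $T^s$ are exactly the irreducible representations with hyperbolic weights in $[-s,s]$. Put $h=\lfloor r/2\rfloor$. For $\mathrm{Sp}_r$ there is one for each partition in $B_{h,s}$. For $\mathrm O_{2h+1}$ there are two for each partition. For $\mathrm O_{2h}$ there are two for each partition with fewer than $h$ rows, and one for each of the others. In all cases the total is $\mu(n,r)$.

Let $L$ be a simple module. Its minimal resolution corresponds to a bounded complex $F$ of graded $G_r$-equivariant free modules $P_i\otimes k[\Hom(E,V)]$. We must show that the virtual representation $f=\sum(-1)^i[P_i]$ is divisible by $m$. The resolution is split exact away from the origin of $Y$. So $F$ is exact outside the set of maps $E\to V$ with isotropic image.

Let $r\geq2$, let $H=\ell_+\oplus\ell_-\subset V$ be a hyperbolic plane, and restrict $F$ to $\Hom(E,H)$. The maps with isotropic image form a subset of codimension $e$, where $e=n-1$ in the alternating case and $e=n$ in the symmetric case. In the latter case this subset is $\Hom(E,\ell_+)\cup\Hom(E,\ell_-)$. The subgroup $G_{r-2}$ acts trivially on $\Hom(E,H)$. Each of its isotypic parts in $F$ is bigraded, by the hyperbolic weight (variable $x$) and by the degree (variable $t$).

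By passing to an initial module, the class of a bigraded module supported in codimension $e$ is a combination of classes of coordinate subspaces of codimension at least $e$. Each of these is a product of at least $e$ factors $1-x^{\pm1}t$. Setting $t=1$, we find that the character of $f$ on $\Gm\times G_{r-2}$ is divisible by $(1-x)^e$. Its exponents of $x$ lie in $[-s,s]$, so it vanishes if $2s<e$.

This inequality holds in the alternating case, and in the symmetric case when $r\geq3$. In these cases every semisimple element of $G_r$ has an isotropic eigenvector, so it is conjugate into $\Gm\times G_{r-2}$. Hence $f=0$.

Next let $G_r=\mathrm O_2$. For a reflection $g$, the restriction of $F$ to $\Hom(E,V^g)$ is supported at the origin, so the same argument gives $f(g)=0$. If $n$ is odd, then $2s<e$ and $f=0$. If $n$ is even, then $2s=e=n$, so
$$f|_{\mathrm{SO}_2}=a\,x^{-n/2}(1-x)^n$$
for an integer $a$. Comparing leading terms at $x=1$ shows that $a$ is the sum of the Euler characteristics of $F$ at the generic points of $\Hom(E,\ell_+)$ and $\Hom(E,\ell_-)$. A reflection exchanges these two subspaces, so $a$ is even. The two-dimensional representations occur in $f$ with coefficients divisible by $a$. Since $f(g)=0$, the trivial and determinant representations have the same coefficient $\pm\frac a2\binom n{n/2}$. This is even because $\binom n{n/2}$ is even.

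Finally, for $G_r=\mathrm O_1$ the complex $F$ is a Koszul complex, and $f=\pm2^{n-1}(1-\det)$ with $n\geq2$.
\end{proof}

\subsection{The lower bound}
\begin{theorem}\label{thm:min}
The algebra $\Gamma$ is $m$-small. If $\fp\in Y$ has rank $i$, then every weak desingularization $A$ of $Y$ satisfies
$$\nu_\fp(A)\geq\nu_\fp(\Gamma)=\mu(n-i,r-i).$$
\end{theorem}
\begin{proof}
Some principal $i\times i$ minor does not vanish at $\fp$. Let $U\subset Y$ be the open set where it is invertible. Splitting off the corresponding non-degenerate subspace gives $U\cong B\times Y'$. Here $B$ is an affine open subset of an affine space, and $Y'$ is the variety of forms of size $n-i$ and rank at most $r-i$. The point $\fp$ becomes $(b,0)$.

Over $Y^\circ\cap U$ we have $\cQ\cong\sO^{\oplus i}\oplus\cQ'$, and $Y'$ has the same $s$ as $Y$. So $T^s$ is a sum of copies of the corresponding bundle for $Y'$, and $\Gamma|_U$ is a matrix algebra over $k[B]\otimes\Gamma_{n-i,r-i}$. The simple modules of the latter at $\fp$ are $\kappa(b)\otimes_kL$, where $L$ is a simple module at the origin of $Y'$. They are absolutely simple, and there are $\mu(n-i,r-i)$ of them.

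By the K\"unneth formula and the Koszul resolution of $\kappa(b)$, their Euler pairings vanish unless $b$ is the generic point of $B$. If $b$ is generic and $\fp\neq0$, then $i<r$, and the pairings are those of Proposition~\ref{prop:origin}. Thus $\Gamma$ is $m$-small, and Theorem~\ref{thm:criterion} applies.
\end{proof}

The same criterion settles the third family considered in \cite{WZ}.

\begin{prop}\label{prop:generic}
Let $0<r<n\leq n'$. The least number of simple modules at the origin in a weak desingularization of the variety of $n'\times n$ matrices of rank at most $r$ is $\binom nr$.
\end{prop}
\begin{proof}
The total space of $\mathcal N=(\cQ^*)^{\oplus n'}$ on $\Grass$ is a resolution, and $T^{n-r}$ is a tilting bundle on it \cite{BLV2}. Its endomorphism algebra has $\binom nr$ simple modules at the origin, and they correspond to complexes supported on the zero section. The Euler pairing of two sheaves $F,F'$ on the zero section is $\sum_j(-1)^j\chi(\Grass,F^*\otimes F'\otimes\wedge^j\mathcal N)$. It vanishes by the Riemann-Roch theorem, since the rank $n'r$ of $\mathcal N$ exceeds $\dim\Grass$. Inverting a minor reduces the other points to the origin, as in Theorem~\ref{thm:min}. So this algebra is $0$-small.
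\end{proof}

\section{Discrepancy and indecomposability}\label{sec:discrepancy}
In this section we measure the failure of $\Gamma$ to be crepant, and show that it does not produce a semiorthogonal decomposition. We write $\cC=\cC_r^s\cong D^b(\Gamma)$ and $\D=\RHom_R(-,\omega)$, and we abbreviate $\bH(\cX_r^\circ,-)$ to $\bH$. The functor $\Se=\D\RHom_\Gamma(-,\Gamma)$ is a composition of two dualities, hence an autoequivalence of $\cC$. It is the relative Serre functor:
$$\RHom(F',\Se F)=\D\RHom(F,F').$$

\subsection{The Serre functor}
Let $\sigma=(\det V)^{r-n+\epsilon}$, so that $\omega_Z=\sigma|_Z$ and $\bH(\sigma)=\omega$. On $\cX_r^\circ$ the square of $\sigma$ is trivial, and $\sigma$ itself is trivial if the forms are alternating or $n-r$ is odd. We write $\sigma F$ for $\sigma\otimes F$. For $P\in D^b(\cX_r^\circ)$, evaluation gives a natural map
$$\theta_P:\bH(\sigma P^*)\to\D\bH(P).$$

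\begin{lemma}\label{lem:duality}
The map $\theta_P$ is an isomorphism for $P\in\cC_r^{n-r+\epsilon}$.
\end{lemma}
\begin{proof}
Put $c=n-r$. We may assume $P=T^{c+\epsilon}$. Then $\bH(P)$ and $\bH(\sigma P^*)$ are reflexive modules by Lemma~\ref{lem:good}, and $\theta_P$ is an isomorphism over $Y^\circ$. So it suffices to show that $\D\bH(P)$ lies in degree zero.

Apply Proposition~\ref{prop:extend} to $N=P\otimes(\det V)^c\in\cT_r^{c+\epsilon}$. Both $\bar N\otimes(\det V)^{-c}$ and $\bar N^*\otimes(\det V)^\epsilon$ are built from representations to which Lemma~\ref{lem:good}(2) applies. Hence
$$\bH(Z,\bar N\otimes(\det V)^{-c})=\RHom_{\cX_r}((\det V)^c,\bar N)=\bH(P),$$
and Grothendieck duality for $Z\to Y$ gives
$$\D\bH(P)=\bH(Z,\bar N^*\otimes(\det V)^\epsilon)=\RHom_{\cX_r}(\bar N,(\det V)^\epsilon).$$
The sections of the good filtration of $(\det V)^\epsilon\otimes S[\Delta^{-1}]/S$ have $\lambda_r<0$. So by \eqref{eq:poly} the last complex equals $\RHom_{\cX_r^\circ}(N,(\det V)^\epsilon)$. This lies in degree zero by Lemma~\ref{lem:good}(1).
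\end{proof}

For $F,F'\in\cC$ we have $F^*\otimes F'\in\cC_r^{2s}$, and we obtain a map
$$\theta:\RHom(F',\sigma F)\to\RHom(F',\Se F).$$

\begin{theorem}\label{thm:discrepancy}
If $n-r$ is odd or $r=1$, then $\theta$ is an isomorphism and $\Gamma$ is crepant. Otherwise put $\res=\res_s$. For $F,F'\in\cC$ and $G\in\cC_{r-2}^s$ there are a triangle and an isomorphism
\begin{gather}
\RHom(\res F',\res F)[-\delta-1]\to\RHom(F',\sigma F)\xrightarrow{\ \theta\ }\RHom(F',\Se F),\label{eq:triangle}\\
\RHom(G,\res\Se F)\cong\RHom(G,\res F)[-\delta].\label{eq:shift}
\end{gather}
In this case $\Ext_R^i(\Gamma,\omega)\neq0$ exactly for $i=0$ and $i=\delta$.
\end{theorem}
\begin{proof}
If $n-r$ is odd, then $2s=n-r+\epsilon$. If $r=1$, then $\cC_r^{2s}=\cC_r^{n-r+\epsilon}$. In both cases Lemma~\ref{lem:duality} applies, and $F=F'=T^s$ shows that $\Gamma$ is maximal Cohen-Macaulay.

Now let $n-r$ be even and $r\geq2$, so that $2s=n-r+1+\epsilon$ and $s\geq1$. The equations of $\cI$ in $\PP(V)$ show that the relative dualizing complex of $\pi$ is $\ell^{-2s}\otimes\pi^*\sigma[-\delta-1]$. Also $\pi^*\sigma\cong\rho^*\sigma$. Thus
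\begin{equation}\label{eq:dualJ}
(J_cG)^*\cong \sigma J_{2s-c}(G^*)[-\delta-1]\cong J_{2s-c}(\sigma G^*)[-\delta-1].
\end{equation}

Put $P=F^*\otimes F'$ and $P_0=\res_{2s}P\cong(\res F)^*\otimes\res F'$. By Proposition~\ref{prop:column}(2), the cone of $P\to J_{2s}P_0$ lies in $\cC_r^{2s-1}$, where Lemma~\ref{lem:duality} applies. So $\theta_P$ and $\theta_{J_{2s}P_0}$ have isomorphic cones. By Lemma~\ref{lem:weight} and \eqref{eq:dualJ},
$$\bH(J_{2s}P_0)=0,\qquad\bH(\sigma(J_{2s}P_0)^*)\cong\bH(\cX_{r-2}^\circ,P_0^*)[-\delta-1].$$
This proves \eqref{eq:triangle}. Taking $F=F'=T^s$ and using Lemma~\ref{lem:good}(1), we see that $\D\Gamma$ has cohomology $\Hom(T^s,\sigma T^s)$ in degree $0$, cohomology $\End(\res T^s)\neq0$ in degree $\delta$, and no other.

For \eqref{eq:shift}, apply \eqref{eq:adj} to $F^*$ and use \eqref{eq:dualJ}. This gives
$$\RHom(J_s\sigma G,F)\cong\RHom(G,\res F)[-\delta-1].$$
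The forms of rank at most $r-2$ have codimension $2\delta+1$ in $Y$, and $2s\leq n-(r-2)+\epsilon$. So Lemma~\ref{lem:duality} for $r-2$ gives
$$\D\RHom(G',\sigma G)\cong\RHom(G,G')[-2\delta-1]\qquad\text{for }G'\in\cC_{r-2}^s.$$
By Proposition~\ref{prop:column}(1), $J_s\sigma G$ lies in $\cC$. Therefore
\begin{align*}
\RHom(G,\res\Se F)&\cong\RHom(J_s\sigma G,\Se F)[\delta+1]\cong\big(\D\RHom(F,J_s\sigma G)\big)[\delta+1]\\
&\cong\big(\D\RHom(\res F,\sigma G)\big)[\delta+1]\cong\RHom(G,\res F)[-\delta].\qedhere
\end{align*}
\end{proof}

In all cases $\Hom_R(\Gamma,\omega)=\Hom(T^s,\sigma T^s)$. So $\sigma$ acts on $D^b(\Gamma)$ by tensoring with this bimodule, as in Theorem~\ref{thm:B}(4).

\subsection{Semiorthogonal decompositions}
Over the fraction field of $R$, the category $\cC$ becomes the derived category of vector spaces. Hence two objects which are not $R$-torsion have non-zero $\RHom$ in both directions. In a two-term semiorthogonal decomposition of $\cC$, one component therefore consists of torsion objects. We call it $\cA$ and the other one $\cA'$. Either may come first.

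\begin{lemma}\label{lem:trace}
If $\cA$ and $\cA'$ are stable under $\sigma$, then for $A\in\cA$ and $F\in\cC$ the map $\theta:\RHom(A,\sigma F)\to\RHom(A,\Se F)$ is zero in $D(R)$.
\end{lemma}
\begin{proof}
The map $\theta$ is adjoint to composition followed by the trace
$$\tr_A:\RHom(A,\sigma A)\to\bH(\sigma)=\omega.$$
So it suffices to prove $\tr_A=0$. Let $\HH$ denote the Hochschild complex over $R$ of an $R$-linear dg category, with coefficients in the bimodule $\RHom(-,\sigma-)$. The traces of perfect complexes combine to a morphism $\HH(\cC)\to\omega$, and $\tr_A$ is the composition
$$\RHom(A,\sigma A)\to\HH(\cA)\to\HH(\cC)\to\omega.$$
We have $\HH(\cC)=\HH(\cA)\oplus\HH(\cA')$, as in \cite{K2}. Indeed, since $\sigma$ preserves the components, each term of the cyclic bar complex involving objects of both has an acyclic factor.

By Morita invariance, $\HH(\cC)$ is also the Hochschild complex of the algebra $\Gamma$ with coefficients in the module $\Hom(T^s,\sigma T^s)$. So it has no cohomology in positive degrees, and neither does $\HH(\cA)$. A morphism $\HH(\cA)\to\omega$ therefore factors through $H^0\HH(\cA)$. This module is torsion and $\omega$ is torsion free, so the morphism is zero.
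\end{proof}

\begin{theorem}\label{thm:indec}
We always have $K_0(\cA)=0$. If $\cA$ and $\cA'$ are stable under $\sigma$, then $\cA=0$. In particular, $D^b(\Gamma)$ has no non-trivial semiorthogonal decomposition if the forms are alternating or $n-r$ is odd.
\end{theorem}
\begin{proof}
The algebra $\Gamma$ is graded of finite global dimension, so $K_0(\Gamma)=K_0(\Gamma_0)$ is free of finite rank. The projection to $\cA$ is an $R$-linear functor. It acts on $K_0(\Gamma)$ through the class of its value on $\Gamma$, which lies in the ideal $\cE_{d-1}$ of Section~\ref{sec:criterion}. This action is an idempotent with image $K_0(\cA)$. By Theorem~\ref{thm:min} and Lemma~\ref{lem:nilpotent} it is nilpotent modulo $m$, hence zero. The same argument applies to a torsion component of a decomposition with more terms.

Now assume stability under $\sigma$, and let $A\in\cA$. If $n-r$ is odd or $r=1$, then $\theta$ is both zero and invertible. Taking $F=\sigma A$ gives $A=0$.

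In the other cases replace $A$ by $A\oplus\sigma A$, so that $\sigma A\cong A$. Let $A'\in\cA'$, and consider the bounded complexes
$$x_i=\RHom(A,\Se^iA'),\qquad y_i=\RHom(\res A,\res\Se^iA')[-\delta-1]\qquad(i\in\Z).$$
By Lemma~\ref{lem:trace} the triangle \eqref{eq:triangle} splits. Together with \eqref{eq:shift}, this gives
$$y_i\cong x_i\oplus x_{i+1}[-1],\qquad y_{i+1}\cong y_i[-\delta].$$
We have $x_0=\RHom(A,A')$ and $x_1=\D\RHom(A',A)$. By semiorthogonality, $x_j=0$ for $j=0$ or for $j=1$. Then $x_{j+1}$ is a direct summand of
$$y_{j+1}\cong y_j[-\delta]\cong x_{j+1}[-\delta-1].$$
Considering the lowest non-zero cohomology, we get $x_{j+1}=0$. Thus $x_0=x_1=0$, and the two components are orthogonal in both directions.

It follows that the free module $\Gamma$ is the direct sum of its two projections. Its projection to $\cA$ is then a torsion summand of a torsion free $R$-module, so it is zero. Since $\Gamma$ generates $\cC$, we get $\cA=0$.
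\end{proof}

\begin{example}
Take $n=4$ and $r=2$, so that $\Lambda$ has six vertices. For alternating forms, $Y$ is the quadric cone of dimension $5$. The algebra $\Gamma$ is Morita equivalent to the endomorphism algebra of the sum of $R$ and one spinor module. It has two vertices and depth $3$, so it is not crepant, and yet its derived category is indecomposable.

For symmetric forms, $Y$ has dimension $7$, and $\Gamma$ has four vertices and depth $4$. No weak desingularization of this variety has fewer than four simple modules at the origin.
\end{example}

\end{document}
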